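\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb {Z}}}
\newcommand{\RR}{{\mathbb {R}}}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Circular Sorting at Constant Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05A05, 68P10}
\keywords{Sorting, adjacent swaps, cyclic permutation, random rotation}

\begin{document}

\begin{abstract}
    We give a short proof that sorting $n$ labels on a circle takes $\lfloor (n-1)^2/4 \rfloor$ adjacent swaps in the worst case. The upper bound is obtained by letting all labels run, each at a constant speed, to a random rotation of the sorted arrangement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note contains a short proof of the formula for the worst case sorting time of $n$ labels on a circle, when only neighbors may be exchanged.
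On a line the answer is $\binom{n}{2}$, the largest possible number of inversions.
On a circle with numbered positions, where every label has a prescribed destination, an optimal algorithm was found by Jerrum~\cite{Jerrum}, and the answer is $\lfloor n^2/4 \rfloor$~\cite{ZBSY}.
Here the positions are not numbered, and only the cyclic order of the labels matters.
Variants of this problem with other sets of moves are studied in~\cite{AAR, ABR, BBGGJ, FSW}.

By a {\em cyclic permutation} of $[n] = \{1,\ldots,n\}$ we mean an arrangement of these $n$ labels around a circle, read clockwise and considered up to rotation.
An {\em adjacent swap} exchanges two neighboring labels.
To {\em sort} a cyclic permutation is to transform it, by such swaps, into $u = (1,2,\ldots,n)$.
Let $f(n)$ be the least number such that every cyclic permutation of $[n]$ can be sorted by at most $f(n)$ swaps.
Since the labels may be renamed at will, $f(n)$ is also the diameter of the graph whose vertices are the cyclic permutations and whose edges are the swaps.
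The following is the main theorem of Adin, Alon and Roichman~\cite{AAR}.

\begin{theorem}\label{t:main}
    For every positive integer $n$,
    \[
        f(n) = \left\lfloor \frac{(n-1)^2}{4} \right\rfloor .
    \]
\end{theorem}

In~\cite{AAR} the upper bound is proved by finding a balanced partition of the circle into two arcs and comparing two sorting procedures of two stages each, separately for each residue of $n$ modulo $4$. The lower bound is proved there by induction, with one case for odd $n$ and four for even $n$.
The proof below uses neither induction nor a case analysis on $n$, and relies on no outside result.
Its new ingredient is an exact formula: if the labels run clockwise at constant speeds to a random rotation of $u$, then two labels whose clockwise distance has to change from $a$ to $b$ meet with probability $|a-b|/n$.
The upper bound then follows from the triangle inequality.

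Several related ideas appear in earlier work.
Describing a sorting by the net displacements of the labels, with any two displacements differing by at most $n$, goes back to~\cite{Jerrum} and is central in~\cite{ZBSY}.
The link between swaps in cyclic strings and crossings in drawings of two-vertex multigraphs is used in~\cite{PSS}.
An average over rotations is taken, for a different sorting problem, in~\cite{ABR}.
Our use of the triangle inequality is the familiar way to bound Spearman's footrule; cf.~\cite{DG}.

The graph of cyclic permutations also arises in the study of crossing numbers~\cite{Kleitman, Woodall}, where the distance from a cyclic order to its reverse is known to be $\lfloor n/2 \rfloor \lfloor (n-1)/2 \rfloor$; see~\cite[\S 2]{KMPRS}.
We claim no novelty for our proof of the lower bound, which is the standard argument, via Mantel's theorem, for the crossing number of $K_{3,n}$.
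As we recall it, Woodall~\cite{Woodall} also shows that each vertex of this graph has a unique farthest vertex, so Theorem~\ref{t:main} may well date back to his paper. We did not have access to its text, and have not compared our argument with his.

Subsection~\ref{sec:upper} is devoted to the upper bound in Theorem~\ref{t:main}, and Subsection~\ref{sec:lower} to the matching lower bound. A closing remark, not needed for the theorem, identifies the unique worst case.

\section{Sorting by adjacent swaps}

From now on, ``swap'' means ``adjacent swap''.

\subsection{Upper bound}\label{sec:upper}

We begin with the sorting procedure.

\begin{theorem}\label{t:upper}
    Every cyclic permutation $\pi$ of $[n]$ can be sorted by at most $\lfloor (n-1)^2/4 \rfloor$ swaps.
\end{theorem}

\begin{proof}
Place the labels, in the order $\pi$, at the integer points of the circle $\RR/n\ZZ$, whose positive direction we call clockwise. Let $p(x)$ be the position of the label $x$.
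Choose $r \in \{0,\ldots,n-1\}$ uniformly at random, and define the {\em speed} $v(x) \in \{0,\ldots,n-1\}$ by
\[
    p(x) + v(x) \equiv x + r \pmod n .
\]
Let all labels run simultaneously, so that at time $t \in [0,1]$ the label $x$ is at $p(x) + t\,v(x)$.
Their cyclic order is $\pi$ at time $0$ and $u$ at time $1$, and it changes only when labels meet.
When $k$ labels meet at a point, their speeds are distinct, so a block of $k$ consecutive labels is reversed. This can be done by $\binom{k}{2}$ swaps, one for each pair in the block.
Thus $\pi$ can be sorted by $M$ swaps, where $M$ is the total number of meetings of pairs of labels.

For labels $x \ne y$, let $a = a(x,y)$ and $b = b(x,y)$ be the clockwise distances from $x$ to $y$ in $\pi$ and in $u$, respectively; both lie in $\{1,\ldots,n-1\}$.
We claim that {\em $x$ and $y$ meet once with probability $|a-b|/n$, and otherwise do not meet.}
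Interchanging $x$ and $y$ replaces $a,b$ by $n-a,n-b$, so we may assume that $b \ge a$.
The two labels meet exactly when the linear function
\[
    g(t) = a + t\,\bigl(v(y) - v(x)\bigr)
\]
is a multiple of $n$. Also, $v(y) \equiv v(x) + b - a \pmod n$.
If $v(x) + b - a < n$, then $v(y) - v(x) = b-a$, so $g$ goes from $a$ to $b$ and there is no meeting.
Otherwise $v(y) - v(x) = b-a-n$, so $g$ goes from $a$ to $b-n$ and there is exactly one.
The speed $v(x)$ is uniformly distributed, and the second alternative holds for $b-a$ of its $n$ values. This proves the claim.

For a fixed $x$, each of $a(x,y)$ and $b(x,y)$ takes the values $1,\ldots,n-1$ once each as $y$ varies. Summing over ordered pairs and using $|a-b| \le |a - \frac n2| + |b - \frac n2|$, we get
\begin{equation}\label{eq:mean}
    \mathbb{E}[M]
    = \frac{1}{2n} \sum_{x} \sum_{y \ne x} \bigl| a(x,y) - b(x,y) \bigr|
    \le \sum_{k=1}^{n-1} \left| k - \frac{n}{2} \right| .
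\end{equation}
Put $m = \lfloor (n-1)/2 \rfloor$. Pairing $k$ with $n-k$ shows that the last sum equals
\[
    \sum_{k=1}^{m} (n-2k) = m(n-1-m) = \left\lfloor \frac{(n-1)^2}{4} \right\rfloor ,
\]
and for some choice of $r$ the number $M$ does not exceed its expectation.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

The bound is attained by the reversed order.

\begin{theorem}\label{t:lower}
    Sorting $w = (n,n-1,\ldots,1)$ requires at least $\lfloor (n-1)^2/4 \rfloor$ swaps.
\end{theorem}

\begin{proof}
Given a sorting of $w$, let $G$ be the graph on $[n]$ in which two labels are joined if they are never swapped with each other.
Any three labels have opposite cyclic orders in $w$ and in $u$, and their cyclic order changes only when two of them are swapped with each other.
Hence $G$ has no triangle.

It follows that $G$ has at most $\lfloor n^2/4 \rfloor$ edges (Mantel~\cite{Mantel}).
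Indeed, the neighbors of a vertex of maximal degree $d$ span no edge, so every edge contains one of the other $n-d$ vertices, and there are at most $d(n-d) \le n^2/4$ edges.
The number of swaps is therefore at least
\[
    \binom{n}{2} - \left\lfloor \frac{n^2}{4} \right\rfloor
    = \left\lfloor \frac{(n-1)^2}{4} \right\rfloor . \qedhere
\]
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} together give Theorem~\ref{t:main}.

\begin{remark}
    {\rm The same computation shows that only $w$ requires $f(n)$ swaps.
    Suppose that $n \ge 3$ and that $\pi = (x_1,\ldots,x_n)$ requires $f(n)$ swaps.
    Then~\eqref{eq:mean} is an equality, so $a(x,y) < n/2$ forces $b(x,y) \ge n/2$, that is, $b(y,x) \le n/2$.
    Put $s_i = b(x_{i+1},x_i)$, with indices modulo $n$, so that $1 \le s_i \le n/2$.
    For $1 \le k \le m$, the sum $s_i + \cdots + s_{i+k-1}$ is congruent modulo $n$ to $b(x_{i+k},x_i) \le n/2$. By induction on $k$ this sum is at most $n$, and hence equals $b(x_{i+k},x_i)$.
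    Taking $k = m$ gives $s_i \le \lfloor n/2 \rfloor - m + 1$, which is $1$ for odd $n$ and $2$ for even $n$.
    Since $n$ divides $s_1 + \cdots + s_n$, either all $s_i$ equal $1$, or $n$ is even and all of them equal $2$.
    In the latter case all labels would have the same parity. Thus $\pi = w$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAR}
R.~M.~Adin, N.~Alon and Y.~Roichman,
{\em Circular sorting},
arXiv:2502.14398 (2025).

\bibitem{ABR}
R.~M.~Adin, E.~Bagno and Y.~Roichman,
{\em Conjugating full cycles by adjacent transpositions: diameter and sorting time},
arXiv:2601.12597 (2026).

\bibitem{BBGGJ}
P.~Bastide, A.~Bishnoi, C.~Groenland, D.~Gijswijt and R.~Joshi,
{\em Circular sorting, strong complete mappings and wreath product constructions},
arXiv:2510.18529 (2025).

\bibitem{DG}
P.~Diaconis and R.~L.~Graham,
{\em Spearman's footrule as a measure of disarray},
J.\ Roy.\ Statist.\ Soc.\ Ser.~B {\bf 39} (1977), 262--268.

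\bibitem{FSW}
M.~J.~Ferreri, E.~Swartz and N.~J.~Werner,
{\em Circular sorting in the alternating group},
arXiv:2608.06338 (2026).

\bibitem{Jerrum}
M.~Jerrum,
{\em The complexity of finding minimum-length generator sequences},
Theoret.\ Comput.\ Sci.\ {\bf 36} (1985), 265--289.

\bibitem{Kleitman}
D.~J.~Kleitman,
{\em The crossing number of $K_{5,n}$},
J.\ Combin.\ Theory {\bf 9} (1970), 315--323.

\bibitem{KMPRS}
E.~de Klerk, J.~Maharry, D.~V.~Pasechnik, R.~B.~Richter and G.~Salazar,
{\em Improved bounds for the crossing numbers of $K_{m,n}$ and $K_n$},
SIAM J.\ Discrete Math.\ {\bf 20} (2006), 189--202.

\bibitem{Mantel}
W.~Mantel,
{\em Problem 28},
Wiskundige Opgaven {\bf 10} (1907), 60--61.

\bibitem{PSS}
M.~J.~Pelsmajer, M.~Schaefer and D.~\v{S}tefankovi\v{c},
{\em Crossing numbers of graphs with rotation systems},
Algorithmica {\bf 60} (2011), 679--702.

\bibitem{Woodall}
D.~R.~Woodall,
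{\em Cyclic-order graphs and Zarankiewicz's crossing-number conjecture},
J.\ Graph Theory {\bf 17} (1993), 657--671.

\bibitem{ZBSY}
A.~van Zuylen, J.~Bieron, F.~Schalekamp and G.~Yu,
{\em An upper bound on the number of circular transpositions to sort a permutation},
arXiv:1402.4867 (2014).

\end{thebibliography}

\end{document}
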